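\documentclass[a4paper,11pt]{llncs}
\usepackage{fullpage,amsmath}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\occ}{\ensuremath{\mathit{occ}}}
\newcommand{\heap}{\ensuremath{\mathit{Heap}}}
\newcommand{\SA}{\ensuremath{\mathit{SA}}}
\newcommand{\ISA}{\ensuremath{\mathit{SA}^{-1}}}
\newcommand{\LCP}{\ensuremath{\mathit{LCP}}}
\newcommand{\nd}{\ensuremath{\mathit{node}}}
\newcommand{\lab}{\ensuremath{\mathit{label}}}
\newcommand{\pr}{\ensuremath{\mathit{par}}}

\begin{document}

\title{Optimal Simulations between Position Heaps and Suffix Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how many extra bits are needed to pass between the position heap and the suffix array of a string of length $n$.  First, we show that $\Oh{n}$ bits let any representation of the suffix array and its inverse simulate the position heap with constant slowdown.  Second, we show that $\Oh{n}$ bits also suffice in the opposite direction.  The previous bound for both problems was $\Oh{n \log h}$, where $h$ is the heap's height.  Third, if the string is also accessible, we simulate the heap with $\Oh{n / \tau}$ bits and a slowdown polynomial in $\tau$, for any $\tau \geq 2$.  Fourth, we prove that a black-box simulation making $q$ accesses per operation needs $\Omega (n / q)$ bits in either direction, so our first two bounds are optimal.
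\end{abstract}

\section{Introduction} \label{sec:intro}

The position heap is a text index, due to Ehrenfeucht, McConnell, Osheim and Woo~\cite{EMOW11}, that keeps one trie node for each position of a string.  Kucherov~\cite{Kuc13} gave an online construction and raised the question of whether position heaps can be compressed.  The best answer we know of is that of Gagie, Hon and Ku~\cite{GHK13}.  For a string of length $n$ whose heap has height $h$, they showed that a compressed suffix array with $\Oh{n \log h}$ extra bits simulates the heap with constant slowdown, and that a heap with $\Oh{n \log h}$ extra bits simulates the suffix array and its inverse.  They store the nodes' depths in two different orders, which can take $\Theta (n \log n)$ bits, as much as the uncompressed heap.  They reached $\Oh{n}$ bits only for a different trie, their suffix heap.  Suffix arrays themselves are now much better understood: Kempa and Kociumaka, improving on Thankachan~\cite{Tha26}, showed that the inverse suffix array can be accessed in constant time in compact space~\cite{KK26a}, and they showed that the suffix array cannot~\cite{KK26b}.  An overhead of $\Oh{n \log h}$ bits is too large to carry either result over to position heaps.

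In this paper we remove the dependence on $h$ in both directions, for every string and without changing the heap.  After fixing notation in Section~\ref{sec:heaps}, we prove in Section~\ref{sec:shifting} the fact on which our upper bounds rest: around almost every node with a frequent path label, both the heap and the suffix array are shifted copies of other parts of themselves.  In Sections~\ref{sec:array2heap} and~\ref{sec:heap2array} we use this to obtain the two simulations with $\Oh{n}$ bits and constant slowdown.  This answers Kucherov's question for the position heap itself and lets us transfer Kempa and Kociumaka's bounds.  In Section~\ref{sec:tradeoff} we show that an index that can also return characters of the string needs only $\Oh{n / \tau}$ extra bits, if we accept a slowdown of $\tau^{\Oh{1}}$.  Finally, in Section~\ref{sec:lower} we prove that black-box simulations with $q$ accesses per operation need $\Omega (n / q)$ bits over general alphabets.  Thus $\Theta (n)$ bits is the right bound for constant slowdown, and the heap can be simulated with $o (n)$ bits if and only if the slowdown may grow with $n$.  Each result is stated after the argument that proves it.  We make no attempt to optimize constants.

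\section{Position Heaps} \label{sec:heaps}

We work on a word RAM with $\Theta (\log n)$-bit words.  Let $S [1..n]$ be a string over $\{1, \ldots, n\}$ whose last character \$ is unique and smallest.  The suffix of lexicographic \emph{rank} $p$ starts at \emph{position} $\SA [p]$.  For a substring $x$, let $I (x)$ be the interval of ranks of the suffixes starting with $x$, and let $\occ (x) = |I (x)|$.

We use Kucherov's definition, as Gagie et al.\ do.  The position heap $\heap$ starts as a root labelled 0.  For $i = 1, \ldots, n$ in turn, we find the shortest prefix $x_i$ of $S [i..n]$ that is not yet a path label, and add a leaf with path label $x_i$ and label $i$.  The strings $x_i$ are therefore distinct, and labels increase from parent to child.  We write $\pr (i)$ for the label of the parent of the node labelled $i$, write $I (v)$ for the interval of $v$'s path label, and count each node among its own ancestors.  Let $R (p)$ be the deepest node whose path label is a prefix of the suffix of rank $p$.  The \emph{maximal-reach pointer} of the node labelled $i$ points to $R (\ISA [i])$.

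Children are sorted by their edge labels and, unless we say otherwise, nodes are named by their numbers in pre-order.  To \emph{simulate} $\heap$ means, as in~\cite{GHK13}, to support
\begin{itemize}
\item the tree operations: parent, depth, $k$th child, ancestor at a given depth, and ancestor tests;
\item $\lab (v)$, the label of node $v$, and its inverse $\nd (i)$;
\item access to edge labels and maximal-reach pointers.
\end{itemize}
A child with a given edge label can then be found by binary search.

Let $e_i = i + |x_i| - 1$.  We need the following property, which underlies Kucherov's construction:
\begin{equation} \label{eq:monotone}
\mbox{for $i < n$, deleting the first character of $x_i$ leaves a prefix of $x_{i + 1}$; that is, $e_i \leq e_{i + 1}$.}
\end{equation}
This is trivial if $|x_i| = 1$.  Otherwise write $x_i = a y b$, where $a$ and $b$ are characters.  By induction $y$ is a prefix of $x_{\pr (i) + 1}$, and $\pr (i) + 1 \leq i$.  Hence $y$ is already a path label when we insert $S [i + 1..n]$, so $x_{i + 1}$ starts with $y b$.

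We use two standard tools.  A bitvector of length $N$ can be stored in $\Oh{N}$ bits with constant-time rank and select.  An ordered tree on $N$ nodes can be stored as balanced parentheses in $\Oh{N}$ bits such that the tree operations above, and conversions between nodes and their parentheses, take constant time.  Both can be built in linear time; see Navarro and Sadakane~\cite{NS14}.  By writing lengths in unary in a bitvector, we can also store an array of $N$ possibly empty records, each of $\Oh{\log n}$ bits, in $\Oh{N + L}$ bits with constant-time access, where $L$ is their total length.

We also use Gagie et al.'s \emph{starred parentheses}.  We traverse the trie of all suffixes in lexicographic order, writing `(' when we enter a node of $\heap$, a star when we are at a leaf of the trie, and `)' when we leave a node of $\heap$.  We store the parentheses as a tree, and a bitvector that distinguishes them from the stars.  The stars between $v$'s parentheses give $I (v)$.  If the last parenthesis before the $p$th star is opening then $R (p)$ is its node, and otherwise $R (p)$ is the parent of its node.  Thus $\Oh{n}$ bits give us the tree operations, $I$ and $R$ in constant time.

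We say a nonempty substring $x$ has \emph{level} $j$ if $2^{j - 1} \leq \occ (x) < 2^j$.  Position $i$ and node $\nd (i)$ have the level of $x_i$.  Notice that we can compute a node's level from its interval.  Define the \emph{offsets}
\[\alpha_i = \ISA [i] - \min I (x_i) \qquad \mbox{and} \qquad \beta_i = \mathrm{depth} (R (\ISA [i])) - |x_i|\,.\]
Given $\alpha_i$ we can go from $\nd (i)$ to $\ISA [i]$ in constant time, and given $\beta_i$ we can go back; neither step requires knowing $i$.  Both offsets are nonnegative and less than $\occ (x_i)$.  For $\beta_i$, this is because every label in the subtree of $\nd (i)$ is an occurrence of $x_i$.  Therefore the offsets of a position of level $j$ fit in $j$ bits each.

For example, if $S = \mathrm{abababab\$}$ then $x_1, \ldots, x_9$ are a, b, ab, ba, aba, bab, ab\$, b\$ and \$, and $\SA = [9, 7, 5, 3, 1, 8, 6, 4, 2]$.  Position 3 has rank 4 and $I (x_3) = [2..5]$, so it has level 3 and $\alpha_3 = 2$.  Since $R (4)$ has path label aba, we have $\beta_3 = 1$.

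\section{Shifting Labels and Ranks} \label{sec:shifting}

Storing all the offsets would give us both simulations, but could take $\Theta (n \log n)$ bits.  Instead we will store a few and reach them by shifting.  In the example above, subtracting 1 from the labels $2, 4, 6$ on one path gives the labels $1, 3, 5$ on another, and subtracting 1 from $\SA [6..9]$ gives $\SA [2..5]$.  Repetitions of the second kind are well known; they are the basis of M\"akinen's compact suffix array~\cite{Mak03}.  We now show that, in every string, both kinds occur at almost every position of high level.

Let $m_j = 2^{\lfloor j / 12 \rfloor}$.  Fix a level $j \leq \log n + 1$ and write $m = m_j$ and $\epsilon = 2^{-j / 2}$, so that $m^2 \leq n$ and $\epsilon \leq 1 / m^6$.  A \emph{run} is a maximal interval of positions with the same level.  We call a position $i > 1$ of level $j$ \emph{steady} if
\begin{itemize}
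\item[(a)] $i - 1$ has level $j$;
\item[(b)] $\pr (i - 1) = \pr (i) - 1$;
\item[(c)] the ranks $\ISA [i] - m^2, \ldots, \ISA [i] + m^2$ all exist and their suffixes are all preceded in $S$ by the same character.
\end{itemize}
We will show that (a) and (b) fail at $\Oh{\epsilon n}$ positions of level $j$, and that (c) fails at $\Oh{m^2 \epsilon n}$.  This is trivial for $j < 4$, so we assume $\epsilon \leq 1 / 4$.

\paragraph{Chains.}
Suppose some substrings each occur at least $K$ times and none is a prefix of another.  Then their occurrences start at distinct positions, so there are at most $n / K$ of them.  The same holds if none is a suffix of another.

If $x$ has level $j$, then at most one right extension $x a$ by a character has level $j$, since two would give $\occ (x) \geq 2^j$.  The strings of level $j$ therefore split into maximal \emph{chains}, in which each string extends the previous one by a character.  Two strings of level $j$ with a common prefix of level $j$ are in the same chain, so one is a prefix of the other.  No first string of a chain is a prefix of another, so there are at most $n / 2^{j - 1} = 2 \epsilon^2 n$ chains.  Similarly, at most $2 \epsilon^2 n$ strings $x$ of level $j$ have no left extension $a x$ of level $j$, because none of them is a suffix of another.

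\paragraph{Preceding characters.}
Call $x$ \emph{pure} if $\occ (a x) \geq (1 - \epsilon)\,\occ (x)$ for some character $a$.  For $s \geq 0$, consider the impure strings $x$ of level $j$ with
\[2^{j - 1} (1 - \epsilon)^{-s} \leq \occ (x) < 2^{j - 1} (1 - \epsilon)^{-s - 1}\,.\]
If an impure $x$ is a proper suffix of $y$ then $\occ (y) < (1 - \epsilon)\,\occ (x)$, so none of these strings is a suffix of another.  Summing over $s$, the number of impure strings of level $j$ is at most
\[\sum_{s \geq 0} \frac{n (1 - \epsilon)^s}{2^{j - 1}} = 2 \epsilon n\,.\]

In each chain that contains a pure string, take the shortest one, $y$.  We call the character that precedes most occurrences of $y$ the \emph{chain's character}.  A rank in $I (y)$ is \emph{stray} if it is an endpoint of $I (y)$ or its suffix is not preceded by that character.  The intervals $I (y)$ of different chains are disjoint, so there are at most $\epsilon n + 4 \epsilon^2 n$ stray ranks.

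If $x_i$ is pure and has level $j$, then $\ISA [i]$ lies in the interval $I (y)$ of its chain.  If in addition no stray rank is within distance $m^2$ of $\ISA [i]$, then (c) holds.  Since the strings $x_i$ are distinct, (c) fails at $\Oh{m^2 \epsilon n}$ positions of level $j$.

\paragraph{Levels.}
For $i > 1$, let $x_i'$ be $x_{i - 1}$ without its first character.  By~(\ref{eq:monotone}), this is $x_i$ without its last $e_i - e_{i - 1}$ characters.  We call a position $i > 1$ of level $j$ \emph{ordinary} if
\begin{itemize}
\item $x_i$ is pure and $\ISA [i]$ is not stray;
\item $x_i$ has a left extension of level $j$;
\item $x_i'$ is nonempty and has level $j$.
\end{itemize}
We have seen that the first two conditions fail $\Oh{\epsilon n}$ times.  If the third fails, then either $e_i - e_{i - 1} > 1 / \epsilon$ or $x_i$ is among the first $1 / \epsilon$ strings of its chain.  The former happens at most $\epsilon n$ times, by~(\ref{eq:monotone}), and the latter at most $2 \epsilon n$ times.  So all but $\Oh{\epsilon n}$ positions of level $j$ are ordinary.

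Suppose $i$ is ordinary, and let $a$ be its chain's character and $y$ its chain's shortest pure string.  Then $S [i - 1] = a$.  At most $\epsilon\,\occ (y) < 2^{j - 1}$ occurrences of $y$ are preceded by other characters, so the left extension of $x_i$ that has level $j$ must be $a x_i$.  Now $x_{i - 1} = a x_i'$ is a prefix of $a x_i$ and contains $x_i'$, and both of those strings have level $j$.  Hence $x_{i - 1}$ has level $j$, and (a) holds.  In particular, no run starts at an ordinary position, so there are $\Oh{\epsilon n}$ runs of level $j$.

\paragraph{Parents.}
Suppose $i$ and $f = \pr (i)$ both have level $j$ and are both ordinary.  This excludes $\Oh{\epsilon n}$ positions $i$ of level $j$, because there are $\Oh{\epsilon^2 n}$ chains and each node of level $j$ has at most one child of level $j$.  Since $x_f$ and $x_i$ are in the same chain, with character $a$ say, both $x_{f - 1} = a x_f'$ and $x_{i - 1} = a x_i'$ are prefixes of $a x_i$.  As $f - 1 < i - 1$, it follows that $\nd (f - 1)$ is a proper ancestor of $\nd (i - 1)$.

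If (b) fails, then $g = \pr (i - 1)$ labels a node strictly between those two, so $g$ has level $j$ and $f < g + 1 < i$.  By~(\ref{eq:monotone}), $x_{g + 1}$ starts with $x_f'$, which is a prefix of $x_i$ of level $j$.  If $g + 1$ had level $j$ then $x_{g + 1}$ would be in the chain of $x_i$, and $\nd (g + 1)$ would be an ancestor or a descendant of $\nd (i)$.  That is impossible, because the proper ancestors of $\nd (i)$ have labels at most $f$ and its subtree has labels at least $i$.  Therefore $g$ ends a run of level $j$.  Moreover $g$ determines $i$, since $\nd (i - 1)$ is the only child of $\nd (g)$ of level $j$.  So (b) fails at $\Oh{\epsilon n}$ positions of level $j$.

\paragraph{Longer shifts.}
We have shown that $\Oh{m^2 \epsilon n} = \Oh{n / m^4}$ positions of level $j$ are not steady.  Call a position $i$ of level $j$ \emph{safe} if $i, i - 1, \ldots, i - m^2 + 1$ are all steady.  If $i$ is unsafe then, by (a), the first unsteady position in that list has level $j$.  Hence $\Oh{n / m^2}$ positions of level $j$ are unsafe.  Finally, consecutive suffixes that are preceded by the same character remain consecutive when we prepend it, so (c) implies $\SA [\ISA [i - 1] + r] = \SA [\ISA [i] + r] - 1$ for $|r| \leq m^2$.  Applying this and (a) and (b) repeatedly gives our main lemma.

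\begin{lemma} \label{lem:shift}
For each level $j$, with $m = m_j$, there are $\Oh{n / 2^{j / 2}}$ runs and $\Oh{n / m^2}$ unsafe positions of level $j$.  If $i$ is a safe position of level $j$, $0 \leq k \leq m^2$ and $|r| \leq m^2$, then $i - k$ is a position of level $j$ and
\begin{align}
\pr (i - k) & = \pr (i) - k\,, \label{eq:heapshift}\\
\SA \left[ \ISA [i - k] + r \right] & = \SA \left[ \ISA [i] + r \right] - k\,. \label{eq:arrayshift}
\end{align}
\end{lemma}

\section{Simulating a Position Heap with a Suffix Array} \label{sec:array2heap}

Suppose we can access $\SA$ and $\ISA$.  We store the starred parentheses, which give us the tree operations.  As Sadakane~\cite{Sad07} does for longest common prefixes, we store the nondecreasing sequence $e_1, \ldots, e_n$ as a bitvector with 1s at the indices $e_i + i$.  Then we can find $\nd (i)$ as the ancestor of $R (\ISA [i])$ at depth $e_i - i + 1$.

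As in~\cite{GHK13}, a bitvector marking the ranks at which the suffixes' first character changes, with another marking the characters that occur, lets us obtain $S [i]$ from $\ISA [i]$.  The label of the edge above a node $v$ at depth $d$ is then $S [\SA [\min I (v)] + d - 1]$.  The maximal-reach pointer of $v$ is $R (\ISA [\lab (v)])$.  What remains is to compute $\lab (v)$.

Fix a level $j$ and let $m = m_j$.  A \emph{segment} is a downward path of $m$ nodes of level $j$ whose depths are $c m + 1, \ldots, (c + 1) m$ for some integer $c$.  The nodes of $\heap$ in any one chain form a path, so the segments are disjoint and miss at most $2 m$ nodes per chain.  We call a segment \emph{good} if all its labels are safe.  By Lemma~\ref{lem:shift}, the number of nodes of level $j$ outside good segments is $\Oh{m n / 2^j + m \cdot n / m^2} = \Oh{n / m}$.  We store
\begin{itemize}
\item the offset $\alpha$ at each node of level $j$ outside the good segments;
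\item the offset $\alpha$ at each node of level $j$ that is one of the $m$ lowest ancestors of a node whose label is a multiple of $m^2$;
\item at the top node $u$ of each good segment, whose bottom node has label $b$ say, the three numbers $k = b \bmod m^2$, $\ISA [b] - \min I (u)$ and $\beta_{b - k}$.
\end{itemize}
Since $b - k$ has level $j$, these are $\Oh{n / m}$ records of $\Oh{j}$ bits each.  The records of all levels share a constant number of arrays indexed by node, so the total number of bits is
\begin{equation} \label{eq:sum}
\Oh{n + \sum_{j \geq 1} \frac{j\,n}{m_j}} = \Oh{n}\,.
\end{equation}

Now suppose we are given a node $v$ other than the root.  If its offset $\alpha$ is stored, we return $\SA [\min I (v) + \alpha]$.  Otherwise $v$ is in a good segment.  From $v$'s level and depth we find the segment's top node $u$ and the distance $s < m$ from $v$ down to its bottom node.  The record at $u$ gives $\ISA [b]$, and an access to $\SA$ gives $b$.  We access $\ISA [b - k]$, use $\beta_{b - k}$ to find $\nd (b - k)$, and take that node's ancestor $v'$ at distance $s$.

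By~(\ref{eq:heapshift}), subtracting $k$ from the segment's labels gives, in the same order, the labels on a downward path ending at $\nd (b - k)$.  Hence $\lab (v') = \lab (v) - k$.  Moreover, $v'$ has level $j$ and $b - k$ is a multiple of $m^2$, so the offset of $v'$ is stored.  We use it to compute $\lab (v')$, and add $k$.  Altogether we make two accesses to $\SA$ and one to $\ISA$.

For the construction, recall that $\heap$ can be built, superimposed on the suffix tree, in $\Oh{n}$ time~\cite{GHK13,NIIBT15}.  A traversal then gives the starred parentheses, levels and offsets.  A scan of the ranks finds the maximal intervals with the same preceding character, after which a scan of the positions finds the steady and the safe ones.  We find the good segments by walking along the chains, and write the records of level $j$ in $\Oh{n / m_j}$ time.  This proves our main result.

\begin{theorem} \label{thm:array2heap}
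Given any data structure that returns entries of $\SA$ and $\ISA$ in $\Oh{t}$ time, we can add $\Oh{n}$ bits such that it simulates the position heap in $\Oh{t}$ worst-case time per operation, whatever the heap's height and the alphabet's size.  The extra bits can be computed from $S$ in $\Oh{n}$ time.
\end{theorem}

\section{Simulating a Suffix Array with a Position Heap} \label{sec:heap2array}

Now suppose we can evaluate $\lab$ and $\nd$, and again store the starred parentheses.  Then we can compute $\ISA [i]$ from $i$ and $\alpha_i$, and $i$ from $\ISA [i]$ and $\beta_i$.  An \emph{aligned interval} of length $m$ is one of the form $[c m + 1..(c + 1) m]$.

\paragraph{The suffix array.}
Neighbouring ranks may have very different levels, so we partition the ranks adaptively.  For each rank $p$, take the aligned interval of length $m_j$ that contains $p$, where $j$ is the level of $\SA [p]$.  The lengths are powers of 2, so the maximal intervals taken, cut off at $n$, partition the ranks into \emph{blocks}.  In each block we choose a rank $p_0$ for which $i = \SA [p_0]$ has the highest level $j$, and we say that the block has level $j$.  Its length before being cut off is exactly $m = m_j$, so there are $\Oh{n / m}$ blocks of level $j$.

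Let $k = i \bmod m^2$.  We call the block \emph{good} if $i$ is safe and $\SA [p] - k$ has level at most $j$ for each rank $p$ in the block.  The first condition fails for $\Oh{n / m^2}$ blocks of level $j$.  If it holds but the second fails for $p$, then a run of level greater than $j$ ends at one of the $m^2$ positions before $\SA [p]$.  By Lemma~\ref{lem:shift}, the number of such ranks $p$ is
\[m^2 \sum_{j' > j} \Oh{n / 2^{j' / 2}} = \Oh{n / m^4}\,.\]
Thus $\Oh{n / m^2}$ blocks of level $j$ are not good.  For each $j$ we store
\begin{itemize}
\item $\beta_{\SA [p]}$ at each rank $p$ in a block of level $j$ that is not good;
\item $\beta_{\SA [p]}$ at each rank $p$ such that $\SA [p]$ has level at most $j$ and $|p - \ISA [g]| < m$ for some multiple $g$ of $m^2$;
\item for each good block of level $j$, the place of $p_0$ in the block, $\beta_i$, $k$ and $\alpha_{i - k}$.
\end{itemize}
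Again these are $\Oh{n / m}$ records of $\Oh{j}$ bits, so~(\ref{eq:sum}) bounds the total.  We also mark the block boundaries in a bitvector.

If an offset is stored at $p$, then we compute $\SA [p]$ directly.  Otherwise $p$ is in a good block.  From $p_0$ and $\beta_i$ we compute $i$, and from $i - k$ and $\alpha_{i - k}$ we compute $p' = \ISA [i - k] + p - p_0$.  By~(\ref{eq:arrayshift}), $\SA [p'] = \SA [p] - k$.  This position has level at most $j$, and $i - k$ is a multiple of $m^2$, so an offset is stored at $p'$.  We compute $\SA [p']$ and add $k$.

\paragraph{The inverse suffix array.}
Fix $j$ and let $m = m_j$.  A \emph{chunk} is an aligned interval of $m$ positions whose last position $b$ is safe and has level $j$; all its positions then have level $j$.  If a position $i$ of level $j$ is not in a chunk, then either $m \lceil i / m \rceil$ is an unsafe position of level $j$, or the run containing $i$ ends before $m \lceil i / m \rceil$.  By Lemma~\ref{lem:shift} there are $\Oh{n / m}$ such positions.

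We group the chunks of level $j$ by the value $\lceil \ISA [b] / m^2 \rceil$ and choose one \emph{leader} from each nonempty group, so there are $\Oh{n / m^2}$ leaders.  We store
\begin{itemize}
\item $\alpha_i$ at each position $i$ of level $j$ that is in a leader or in no chunk;
\item at the last position $b$ of every other chunk, the numbers $\alpha_b$, $r = \ISA [g] - \ISA [b]$ and $\beta_g$, where $g$ is the last position of the leader of its group.
\end{itemize}
Since $|r| < m^2$, these are once more $\Oh{n / m}$ records of $\Oh{j}$ bits.

If $\alpha_i$ is stored, then we compute $\ISA [i]$ directly.  Otherwise we find $i$'s level from $\nd (i)$, and so the last position $b$ of its chunk and $s = b - i$.  Using the record at $b$ we compute $\ISA [b]$, then $\ISA [g]$, and then $g$.  By~(\ref{eq:arrayshift}), $\SA [\ISA [i] + r] = g - s$.  Position $g - s$ is in the leader, so we compute $\ISA [g - s]$ directly and subtract $r$.

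We can find the blocks by noting at each rank the longest interval that starts there and then scanning.  We can find the groups of level $j$ with an array of $\lceil n / m_j^2 \rceil$ buckets.  The rest of the construction is as in Section~\ref{sec:array2heap}, so we have the converse of Theorem~\ref{thm:array2heap}.

\begin{theorem} \label{thm:heap2array}
Given any representation of a position heap that supports $\lab$ and $\nd$ in $\Oh{t}$ time, we can add $\Oh{n}$ bits such that it returns entries of $\SA$ and $\ISA$ in $\Oh{t}$ worst-case time.  The extra bits can be computed from $S$ in $\Oh{n}$ time.
\end{theorem}

For an alphabet of $\sigma \geq 2$ consecutive integers and any constant $\gamma > 0$, Kempa and Kociumaka~\cite{KK26a} give $\Oh{n \log \sigma}$-bit structures that access $\ISA$ in $\Oh{1}$ time and, as Grossi and Vitter's~\cite{GV05} does, $\SA$ in $\Oh{\log_\sigma^\gamma n}$ time.  In that space we can also write down the edge labels.  Notice that in Section~\ref{sec:array2heap} we found $\nd (i)$ and $R (\ISA [i])$ without accessing $\SA$, so both now take constant time.

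Kempa and Kociumaka~\cite{KK26b} also prove that any deterministic structure of $s \geq n$ bits that accesses $\SA$ for binary strings of length at most $n$ needs
\begin{equation} \label{eq:kk}
\Omega \left( \frac{\log \log n}{\log ((s / n) \log \log n)} \right)
\end{equation}
probes to cells of $\Theta (\log n)$ bits in the worst case.  Suppose we have an $s$-bit structure for $\lab$ on such strings, with \$ appended.  We can add $\Oh{n}$ bits to support $\nd$ in constant time, as just described, and then Theorem~\ref{thm:heap2array} reduces an access to $\SA$ to $\Oh{1}$ calls to $\lab$.  The upper and lower bounds therefore both carry over.

\begin{corollary} \label{cor:compact}
A position heap can be stored in $\Oh{n \log \sigma}$ bits such that $\lab$ takes $\Oh{\log_\sigma^\gamma n}$ time, while the tree operations, reading an edge label, and finding $\nd (i)$ and its maximal-reach pointer from $i$ take $\Oh{1}$ time.  For binary strings, the lower bound~(\ref{eq:kk}) applies to $\lab$ in every deterministic representation with $s \geq n$ bits.
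\end{corollary}

\section{Trading Time for Space} \label{sec:tradeoff}

Most compressed suffix arrays can also return characters of $S$.  Suppose that each access to $S$, $\SA$ or $\ISA$ takes $\Oh{t}$ time.  Given $\tau \geq 2$, let $J = \lceil 24 \log \tau \rceil$ and $T = 2^J$.  We say a computation is \emph{fast} if it takes $T^{\Oh{1}} t$ time.  If $T > n$ then rebuilding $\heap$ for each query is fast, so we assume $T \leq n$.  We call a node \emph{frequent} if it is the root or has level greater than $J$, that is, if its interval has at least $T$ ranks.  We will keep the records of Section~\ref{sec:array2heap} only for the frequent nodes and rebuild the other nodes on demand.  Russo, Navarro and Oliveira~\cite{RNO11} sample suffix trees in a similar spirit, and Fischer~\cite{Fis10} recovers longest common prefixes from approximations, as we do below.

We can store a set of $N$ integers from a range of size $\Oh{n}$ in $\Oh{n / T + N \log T}$ bits, with fast rank and membership queries.  To do this, we cut the range into parts of length $T$ and store the number of elements in each part in unary, and each element modulo $T$.  Given a nondecreasing sequence $a_1, \ldots, a_n$ in $[1..n]$, we can store in this way the indices at which $\lfloor a_i / T \rfloor$ changes, and mark the values it takes in a bitvector.  Thus $\Oh{(n / T) \log T}$ bits give us each $a_i$ to within $T$.

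We do this for the sequences $e_i$ and $i + \LCP [\ISA [i]]$.  Here $\LCP [p]$ is the length of the longest common prefix of the suffixes of ranks $p - 1$ and $p$, with $\LCP [1] = 0$; the second sequence is nondecreasing~\cite{Sad07}.  We can then compute any $\LCP [p]$ fast, by comparing at most $T$ pairs of characters.

\paragraph{The tree of frequent nodes.}
The frequent nodes form a tree with at most $n / T$ leaves.  Let $R' (p)$ be the deepest frequent ancestor of $R (p)$, and call a rank \emph{sampled} if it is a multiple of $T$.  In this tree we cut the edges below each branching node, the edges below $R' (p)$ for each sampled $p$, and the edge above each node whose depth is a multiple of $T$.  The first two kinds of cut leave $\Oh{n / T}$ paths, and the third divides a path of $L$ nodes into at most $L / T + 2$ parts.  We obtain $\Oh{n / T}$ downward paths of at most $T$ nodes each, which we call \emph{pieces}.

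We store the tree of pieces and the depths modulo $T$ of each piece's first and last nodes.  We identify a frequent node by its piece's pre-order number and its own depth modulo $T$, which together form an integer in a range of size $\Oh{n}$.  This lets us find parents in constant time.  We also store a second tree on the frequent nodes whose depths are multiples of $T$, in which a node's parent is its ancestor $T$ edges up.  A bitvector over the pieces, in pre-order, marks those that start at such nodes and so maps between the two trees.  With the second tree and $\Oh{T}$ steps to parents, we find a frequent node's depth or its ancestor at any depth.

All the nodes in a piece have the same sampled ranks in their intervals and, for sampled $p$, the node $R' (p)$ is last in its piece.  We store starred parentheses for the tree of pieces, with stars only for the sampled ranks.  They give us $R' (p)$ for sampled $p$, and the first and last sampled ranks in $I (v)$ for frequent $v$.  The endpoints of $I (v)$ are within $T$ of these ranks, and we find them by scanning $\LCP$.

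For an unsampled $p$, the interval of $R' (p)$ has at least $T$ ranks, so it contains the nearest sampled rank on at least one side of $p$.  For each of these (at most two) nearest sampled ranks $p'$, we scan $\LCP$ to find the length $\ell$ of the longest common prefix of the suffixes of ranks $p$ and $p'$, and take the deepest ancestor of $R' (p')$ with depth at most $\ell$.  Each result is a frequent ancestor of $R (p)$, and one of them is at least as deep as $R' (p)$.  Hence the deepest result is $R' (p)$.

\paragraph{Labels of frequent nodes.}
We keep the records of Section~\ref{sec:array2heap} for the levels $j > J$, but measure $\beta_{b - k}$ from $R' (\ISA [b - k])$ instead of from $R (\ISA [b - k])$, which can only make it smaller.  On a frequent node, the procedure for $\lab$ then uses only depths, ancestors and intervals of frequent nodes, together with $R'$, $\SA$ and $\ISA$, so it is fast.  We store the set of nodes that have records as described above, and index the records by rank in that set.  Since $\log T < j$, the number of bits for the set and the records is
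\[\Oh{\frac{n}{T} + \sum_{j > J} \frac{j\,n}{m_j}} = \Oh{\frac{n J}{2^{J / 12}}} = \Oh{\frac{n}{\tau}}\,.\]

\paragraph{The other nodes.}
Given a rank $p$, let $u = R' (p)$, and let $y$ be the prefix of the suffix of rank $p$ that is one character longer than $u$'s path label.  This prefix exists because the path label of a frequent node does not contain \$.  By scanning $\Oh{T}$ entries of $\LCP$, we either learn that $\occ (y) \geq T$ or find $I (y)$.

In the first case $y$ is not a path label, by the choice of $u$, so $R (p) = u$.  In the second, the labels of the nodes whose path labels start with $y$ are exactly the occurrences of $y$ greater than $\lab (u)$, since those are the ones inserted after $u$.  We insert these fewer than $T$ suffixes below $u$ in order of position, reading at most $T$ characters of each, and so rebuild that part of $\heap$.  The intervals of the rebuilt nodes lie in $I (y)$ and can be found by scanning $\LCP$.  In both cases, we can compute fast the depth of $R (p)$, and the label and interval of its ancestor at any given depth.

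\paragraph{The operations.}
In the interface we now name nodes by their labels.  Given $i$, we know $|x_i|$ to within $T$ from the approximation of $e_i$.  We try the ancestors of $R (\ISA [i])$ at the candidate depths until we find the one labelled $i$.  This gives its depth, interval, edge label, maximal-reach pointer and ancestors, and so also ancestor tests.

To enumerate children, let $Q$ be the set of left endpoints of the intervals of nodes other than the root.  A rank $p$ is in $Q$ if and only if $R (p)$ has depth greater than $\LCP [p]$, which we can test fast.  We mark in a bitvector the aligned intervals of $T$ ranks that meet $Q$, so finding successors in $Q$ is fast too.  To find the first child of $u$ we set $p = \min I (u)$, and to find the child after $v$ we set $p = \max I (v) + 1$.  If $p \in I (u)$ and $R (p) = u$, then $p$ is in no child's interval, and we replace it by its successor in $Q$.  If $p$ is now undefined or outside $I (u)$, there is no such child; otherwise the child is the ancestor of $R (p)$ just below $u$.

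Apart from the records and their set, everything in this section takes $\Oh{(n / T) \log T} = \Oh{n / \tau}$ bits, so we have the following tradeoff.

\begin{theorem} \label{thm:tradeoff}
Given any data structure that returns entries of $S$, $\SA$ and $\ISA$ in $\Oh{t}$ time, and any $\tau \geq 2$, we can add $\Oh{n / \tau}$ bits such that, with nodes named by their labels, it returns depths, ancestors, first children, next siblings, edge labels and maximal-reach pointers in the position heap in $\tau^{\Oh{1}} t$ time.  In particular, $o (n)$ bits suffice for any slowdown that tends to infinity with $n$.
\end{theorem}

\section{Bounding the Extra Space from Below} \label{sec:lower}

Our simulations, like Gagie et al.'s, treat the given structure as a black box.  We now consider any deterministic simulation of this kind that stores $r$ extra bits, which may depend arbitrarily on $S$, and makes at most $q$ accesses to the box per operation.  Computation and reading the extra bits are free.  We use an encoding argument of the kind applied to text indexes by Demaine and L\'opez-Ortiz~\cite{DL03}; see also G\'al and Miltersen~\cite{GM07}.

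Let $w = 24 q$ and consider a hidden vector $z \in \{1, \ldots, w\}^G$.  A \emph{test} asks whether $z_g = s$, for some $g$ and $s$.  Suppose that, with $r$ bits depending on $z$, we can find the parity of any $z_g$ using at most $3 q$ tests.  We find all $G$ parities in turn, never repeating a test.  This whole computation is determined by the $r$ bits and by which of its at most $3 q G$ tests succeed.  If $\ell$ tests succeed, then it fixes $\ell$ coordinates and the parities of the rest, so it is consistent with at most $(w / 2)^{G - \ell}$ vectors.  Therefore
\[w^G \leq 2^r \sum_{\ell} \binom{3 q G}{\ell} \left( \frac{w}{2} \right)^{G - \ell}
\leq 2^r \left( \frac{w}{2} \right)^G \left( 1 + \frac{2}{w} \right)^{3 q G}
\leq 2^r \left( \frac{w}{2} \right)^G \exp (G / 4)\,,\]
which gives $r \geq G / 2$.

We set $G = \lfloor (n - 1) / (6 w + 6) \rfloor$, which is $\Omega (n / q)$ for $1 \leq q \leq n / 200$.  For each direction we encode $z$ in a string made of $G$ gadgets over disjoint alphabets, padded to length $n$ with distinct characters of which the last is \$.  Below, each \# stands for a character that occurs nowhere else.

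Suppose first that the box holds $S$, $\SA$ and $\ISA$.  The $g$th gadget is
\[y_1 c_1 \#\ y_2 c_2 \#\ \cdots\ y_w c_w \#\ \ y_1' c_1 \#\ y_2' c_2 \#\ \cdots\ y_w' c_w \#\ \ a \#\,,\]
where $(y_s, y_s') = (a, b)$ if $s = z_g$ and $(y_s, y_s') = (b, a)$ otherwise.  Whatever $z$ is, each of $a c_s$ and $b c_s$ occurs exactly once.  The rank of a suffix is thus a fixed function of its first two characters, and the test $z_g = s$ only decides which of two fixed positions holds $a c_s$ and which holds $b c_s$.  Hence one test suffices to answer any access to the box.  On the other hand, the node labelled by the position of the gadget's last $a$ has path label $a \#$.  Its parent is labelled by the first occurrence of $a$, which is the position of $y_{z_g}$.  So three heap operations, namely $\nd$, parent and $\lab$, reveal $z_g$ with at most $3 q$ tests, however nodes are named.

Suppose now that the box holds $S$ and $\heap$.  The $g$th gadget is the concatenation of three rows of the form
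\[c_1 y_1\ c_2 y_2\ \cdots\ c_w y_w\ c_{w + 1} \#\,.\]
We set $y_s = a_s$ in the first two rows and $y_s = b_s$ in the third, except that for $s = z_g$ we exchange the characters in the second and third rows.  We order the alphabet so that $a_s < b_s$ if and only if $s$ is even.  The first row creates one child of the root for each of its characters.  Whatever $z$ is, the other two rows create the leaves $c_s a_s$, $c_s b_s$, $a_s c_{s + 1}$ and $b_s$ for $1 \leq s \leq w$, and the leaves $c_{w + 1} \#$ and \# for their own two characters \#.  The heap's shape, edge labels and maximal-reach pointers are therefore independent of $z$, and the test $z_g = s$ only decides whether two pairs of labels are exchanged.  Again, one test suffices to answer any access to the box.

The suffixes that start at the first and second rows first differ at $y_{z_g}$, so their order reveals the parity of $z_g$.  We can find that order with two queries to $\ISA$, or with three queries to $\SA$ on the interval $I (c_1)$, which does not depend on $z$.  Either way we use at most $3 q$ tests.  In both directions, then, $r \geq G / 2$.

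\begin{theorem} \label{thm:lower}
Let $1 \leq q \leq n / 200$.  For strings over $\{1, \ldots, n\}$, a deterministic black-box simulation that makes at most $q$ accesses per operation needs $\Omega (n / q)$ extra bits in the worst case
\begin{itemize}
\item to simulate the position heap, given $S$, $\SA$ and $\ISA$;
\item to return entries of either one of $\SA$ and $\ISA$, given $S$ and the position heap.
\end{itemize}
In particular, the space bounds in Theorems~\ref{thm:array2heap} and~\ref{thm:heap2array} are optimal for black-box simulations.
\end{theorem}

Theorems~\ref{thm:tradeoff} and~\ref{thm:lower} together show that, for $2 \leq \tau \leq n$, simulating the heap with $\Oh{n / \tau}$ extra bits takes $\tau^{\Theta (1)}$ accesses per operation.  We have not determined the exponent, nor whether the lower bounds of this section hold over alphabets of constant size.

\begin{thebibliography}{99}

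\bibitem{DL03}
E.~D. Demaine and A.~L\'opez-Ortiz.
A linear lower bound on index size for text retrieval.
\emph{Journal of Algorithms}, 48(1), 2003.

\bibitem{EMOW11}
A.~Ehrenfeucht, R.~M. McConnell, N.~Osheim and S.-W. Woo.
Position heaps: A simple and dynamic text indexing data structure.
\emph{Journal of Discrete Algorithms}, 9(1), 2011.

\bibitem{Fis10}
J.~Fischer.
Wee LCP.
\emph{Information Processing Letters}, 110, 2010.  arXiv:0910.3123.

\bibitem{GHK13}
T.~Gagie, W.-K. Hon and T.-H. Ku.
New algorithms for position heaps.
In \emph{Proc.\ CPM}, 2013.  arXiv:1212.4613.

\bibitem{GM07}
A.~G\'al and P.~B. Miltersen.
The cell probe complexity of succinct data structures.
\emph{Theoretical Computer Science}, 379:405--417, 2007.

\bibitem{GV05}
R.~Grossi and J.~S. Vitter.
Compressed suffix arrays and suffix trees with applications to text indexing and string matching.
\emph{SIAM Journal on Computing}, 35(2):378--407, 2005.

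\bibitem{KK26b}
D.~Kempa and T.~Kociumaka.
Cell-probe lower bounds and complexity-preserving reductions for suffix array queries.
arXiv:2608.19172, 2026.

\bibitem{KK26a}
D.~Kempa and T.~Kociumaka.
Constant-time inverse suffix array queries in compact space and sublinear-time construction of suffix array indexes.
arXiv:2608.19123, 2026.

\bibitem{Kuc13}
G.~Kucherov.
On-line construction of position heaps.
\emph{Journal of Discrete Algorithms}, 20, 2013.  arXiv:1104.1601.

\bibitem{Mak03}
V.~M\"akinen.
Compact suffix array: A space-efficient full-text index.
\emph{Fundamenta Informaticae}, 56, 2003.

\bibitem{NIIBT15}
Y.~Nakashima, T.~I, S.~Inenaga, H.~Bannai and M.~Takeda.
Constructing LZ78 tries and position heaps in linear time for large alphabets.
arXiv:1501.06619, 2015.

\bibitem{NS14}
G.~Navarro and K.~Sadakane.
Fully functional static and dynamic succinct trees.
\emph{ACM Transactions on Algorithms}, 10(3), article 16, 2014.

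\bibitem{RNO11}
L.~M.~S. Russo, G.~Navarro and A.~L. Oliveira.
Fully compressed suffix trees.
\emph{ACM Transactions on Algorithms}, 7(4), 2011.

\bibitem{Sad07}
K.~Sadakane.
Compressed suffix trees with full functionality.
\emph{Theory of Computing Systems}, 41(4):589--607, 2007.

\bibitem{Tha26}
S.~V. Thankachan.
Compressed inverse suffix arrays.
In \emph{Proc.\ FOCS}, 2026.  arXiv:2607.17287.

\end{thebibliography}

\end{document}
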